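\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal Efficiency of Monte Carlo Sampling in Chaotic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a Monte Carlo simulation with local moves can explore the finite-time Lyapunov exponents of a chaotic map.
For the tent map of slope $a$ and trajectories of length $N$, Leit\~ao, Lopes, and Altmann obtained a flat-histogram round-trip time $\tau\sim N^3$, and attributed the excess over the diffusive value $N^2$ to the available moves.
We prove that:
(i) the chain they analyzed has $\tau=\frac{a^2}{6(a-1)}N^3\ln N+O(N^3)$;
(ii) without detailed balance, the same moves sample the same ensemble with $\tau=(N+1)(N+2)$, and they can never give less than $N(N+1)$; and
(iii) for mixing, uniformly expanding Markov maps of the interval, and any interior range of exponents, the best possible $\tau$ is of order $N^3$ with detailed balance and of order $N^{3/2}$ without it.
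Critical slowing down can therefore be removed, and the diffusive scaling beaten, without new moves.
\end{abstract}

\maketitle

\section{Introduction}

Many properties of a chaotic system are controlled by exponentially rare trajectories, such as those whose finite-time Lyapunov exponent $\lambda_N$ is far from its typical value.
Population methods~\cite{Tailleur} and Markov chains on trajectories~\cite{Geiger,LLA14,LLA17} have been developed to sample them.
The chains rely on two moves that keep most of a trajectory intact: the \emph{shift}, which advances or rewinds it, and \emph{precision shooting}~\cite{Grunwald}, which alters its end.
Their efficiency is measured by the time $\tau$ of a round trip between low and high values of $\lambda_N$.

The closest earlier work is that of Leit\~ao, Lopes, and Altmann~\cite{LLA14}.
Using a scaling argument and simulations, they found $\tau\sim N^3$ for a flat-histogram simulation of the tent map.
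They regarded $N^2$ as the optimal scaling and traced the difference, called critical slowing down, to the limited choice of moves.
Later work refined the proposals and reported polynomial costs numerically for other systems~\cite{LLA17,Later}.
In some maps one can avoid these moves altogether, by iterating backward, by constructing a biased dynamics, or by editing symbols anywhere in the trajectory~\cite{Direct}.
This leaves open what the local moves themselves can achieve.

A general way to accelerate a chain is to lift it, which means adding a direction variable and giving up detailed balance~\cite{DHN,CLP,TCV}.
Lifting has been applied to reptation moves~\cite{Bounce}, to simulated tempering~\cite{Tempering}, and to multicanonical simulations of spin models, where Vogel and Li report gains of up to an order of magnitude~\cite{VogelLi}.
We are not aware of a previous result that lowers the exponent of Ref.~\cite{LLA14} with the same moves, or of a proved optimal exponent for them.
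Table~\ref{tab} summarizes what we prove.

\begin{table}[h]
\caption{Smallest possible round-trip time. Every entry is a lower bound together with a simulation that attains it. The first row refers to single shifts, and the other two to the larger class of local simulations defined in Sec.~\ref{sec:chain}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Problem & With detailed balance & Without\\
\hline
Tent map, flat histogram, full range & $\Theta(N^3\ln N)$ & $N^2+O(N)$\\
Tent map, best weights, full range & $\Theta(N^3)$ & $\Theta(N^{3/2})$\\
Expanding Markov maps, flat histogram, interior range & $\Theta(N^3)$ & $\Theta(N^{3/2})$
\end{tabular}
\end{ruledtabular}
\end{table}

Our aim is to separate the cost of locality from the cost of detailed balance.
We first define the ensembles and the moves (Sec.~\ref{sec:general}).
We then find an exact flow on the symbolic sequences of the tent map, which gives both a fast simulation and the asymptotics of the Metropolis chain (Sec.~\ref{sec:tent}).
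Next we derive the optimal exponents for general expanding maps (Sec.~\ref{sec:optimal}), and we close with the scope of the results (Sec.~\ref{sec:conclusions}).
All results are analytical.

\section{Importance sampling in chaotic systems}\label{sec:general}

Throughout, $c$ and $C$ are positive constants that do not depend on $N$ and may change from line to line.
We write $f\asymp g$ for $cg\le f\le Cg$.
Estimates that contain such constants are meant for large $N$.

\subsection{Chaotic systems}

Let $F$ be a mixing, uniformly expanding Markov map of an interval, with finitely many branches and a H\"older continuous derivative on each.
With $\psi=\ln|F'|$,
\begin{equation}
\lambda_N(x)=\frac1N\sum_{n=0}^{N-1}\psi(F^n x).
\end{equation}
We assume that $\psi$ is not cohomologous to a constant, since otherwise $\lambda_N$ has no large deviations.
An admissible word $s=s_1\ldots s_N$ labels an interval of initial conditions, of length $\ell(s)$.
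On this interval $N\lambda_N$ varies by $O(1)$, and we denote by $E(s)$ its value at a chosen point.
As in the analysis of Ref.~\cite{LLA14}, the state of a simulation is the word.

Let $\mu_\beta$ be the invariant Gibbs measure of the potential $(\beta-1)\psi$, let $P(\beta)$ be its pressure, and let $T$ be the shift on infinite sequences.
We use three standard consequences of the spectral gap of the transfer operator~\cite{Gibbs}.
The operator depends analytically on $\beta$, so the constants are uniform on any fixed interval $I=[\beta_-,\beta_+]$.
\begin{itemize}
\item[(G1)] For words of any length $n$, $\mu_\beta(s)\asymp\ell(s)e^{\beta E(s)-nP(\beta)}$. If the concatenation $uv$ is admissible, then $\mu_\beta(uv)\asymp\mu_\beta(u)\mu_\beta(v)$. The function $P$ is analytic, $P'=\int\psi\,d\mu_\beta$, and $P''>0$.
\item[(G2)] For fixed H\"older functions $f,g$, the covariance of $f$ and $g\circ T^n$ is $O(e^{-cn})$. For fixed $\delta>0$, the probability that $n^{-1}\sum_{i<n}g\circ T^i$ differs from its mean by more than $\delta$ is $O(e^{-cn})$.
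\item[(G3)] Under $\mu_\beta$, the distribution function of $(E-NP')/\sqrt{NP''}$ is within $C/\sqrt N$ of the standard normal one.
\end{itemize}

\subsection{Importance sampling}\label{sec:ensemble}

We sample words with probability $\pi(s)\propto\ell(s)W(E(s))$.
For a general map we use the multicanonical weights~\cite{Berg}.
Set $E_\pm=NP'(\beta_\pm)$ and divide $[E_-,E_+]$ into equal bins of width between $b_0$ and $2b_0$, where $b_0$ is a large constant.
On a bin $b$ let $W=1/\rho_b$, where $\rho_b$ is the total length of the words with $E(s)\in b$.
The histogram is then exactly flat.
Beyond the two ends we continue canonically, with $W(E)=W(E_\pm)e^{\beta_\pm(E-E_\pm)}$.

This ensemble is comparable to a mixture of invariant measures.
Take $J=\lceil\sqrt N\rceil$ equally spaced values $\beta_1=\beta_-,\ldots,\beta_J=\beta_+$, and from now on write $\mu_j$ for $\mu_{\beta_j}$.
We claim that, uniformly over words of length $N$,
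\begin{equation}
\pi(s)\asymp M(s),\qquad M\equiv\frac1J\sum_{j=1}^J\mu_j .
\label{eq:mixture}
\end{equation}
Let $W_*(E)=\max_{\beta\in I}e^{\beta E-NP(\beta)}$.
The exponent is concave in $\beta$, with curvature of order $N$.
The grid has spacing of order $N^{-1/2}$ and contains both ends of $I$.
Hence the sum over the grid is comparable to the maximum, and (G1) gives $M(s)\asymp\ell(s)W_*(E(s))/\sqrt N$.

Now take a bin $b$ with center $NP'(\beta)$.
For large $b_0$, (G3) gives $\mu_\beta(b)\asymp N^{-1/2}$.
Since $\ln W_*$ is Lipschitz, (G1) gives $\mu_\beta(b)\asymp\rho_bW_*(E)$ for $E\in b$.
Thus $W\asymp\sqrt N\,W_*$ on the bins.
The same holds outside them, where both functions have the same exponential form.
So $\ell W\asymp NM$, and normalization gives Eq.~(\ref{eq:mixture}).

\subsection{Markov chain}\label{sec:chain}

A forward shift drops the first symbol and appends a new one, and a backward shift does the reverse.
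Each admissible word $z=z_0\ldots z_N$ of length $N+1$ is therefore an edge from $z^-=z_0\ldots z_{N-1}$ to $z^+=z_1\ldots z_N$.

The \emph{Metropolis chain} chooses one of the two directions with probability $1/2$.
It proposes an admissible new symbol with a probability $m$ that is bounded below, and applies the Metropolis--Hastings rule.
In equilibrium it crosses the edge $z$ in each direction with probability
\begin{equation}
\gamma(z)=\tfrac12\min\{\pi(z^-)\,m_{z_N},\ \pi(z^+)\,m_{z_0}\}.
\label{eq:conductance}
\end{equation}

More generally, a \emph{simulation} is any stationary random sequence of words $s(t)$ with marginal $\pi$.
We call it \emph{local} if at each step
\begin{equation}
s_i(t+1)=s_{i+r}(t)\quad\text{for all }N/4\le i\le 3N/4
\label{eq:local}
\end{equation}
for some integer $r$ with $|r|\le R$, where $R$ is fixed.
We allow Eq.~(\ref{eq:local}) to fail with probability $O(N^{-3})$ per step.
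The class contains bounded shifts and every shooting move that affects only the outer quarters of the word.
The move may be chosen using auxiliary variables or the whole past.
A simulation has \emph{detailed balance} if, together with its auxiliary variables, it is a reversible finite Markov chain.

\subsection{Efficiency}

Given disjoint sets of words $A$ and $B$, let $1/\tau$ be the long-run mean number of round trips $A\to B\to A$ per step.
Let $h$ be any function equal to $0$ on $A$ and to $1$ on $B$, and let $\Delta h$ be its change in one step.
During a round trip the values of $|\Delta h|$ add up to at least $2$.
Every simulation therefore obeys
\begin{equation}
2/\tau\le\langle|\Delta h|\rangle .
\label{eq:L1}
\end{equation}

Under detailed balance, $1/\tau$ is the effective conductance between $A$ and $B$: both equal the stationary probability of being in $A$ and then reaching $B$ before returning.
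The Dirichlet and Thomson principles~\cite{Networks} give
\begin{equation}
1/\tau\le\tfrac12\langle(\Delta h)^2\rangle,
\qquad
\tau\le\sum_z\frac{\theta(z)^2}{\gamma(z)} .
\label{eq:variational}
\end{equation}
The second inequality is for the Metropolis chain.
In it, $\theta$ is any unit flow from $A$ to $B$, that is, a real function on edges that is conserved outside $A\cup B$ and has net outflow $1$ from $A$.
For that chain we also have $\frac12\langle(\Delta h)^2\rangle=\sum_z\gamma(z)[h(z^+)-h(z^-)]^2$.

\section{Simulations on the tent map}\label{sec:tent}

\subsection{Tent map}

Let $a>2$, with $F(x)=ax$ on $[0,1/a]$ and $F(x)=a(1-x)/(a-1)$ on $(1/a,1]$.
We give the steep branch the symbol $1$, which reverses the labels of Ref.~\cite{LLA14}.
A word with $k$ ones has $N\lambda_N=k\ln a+(N-k)\ln[a/(a-1)]$.
The ensemble that is flat over all $N+1$ values is
\begin{equation}
\pi_N(s)=\frac{k!\,(N-k)!}{(N+1)!},
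\label{eq:flat}
\end{equation}
and round trips run between $A=\{0^N\}$ and $B=\{1^N\}$.
The chain analyzed in Ref.~\cite{LLA14} is the Metropolis chain with $m_1=1/a$ and $m_0=1-1/a$.
We abbreviate
\begin{equation}
\Gamma=(N+1)(N+2),\qquad \Lambda=\frac1{m_0}+\frac1{m_1}=\frac{a^2}{a-1}.
\end{equation}

If an edge $z$ has $K_0$ zeros and $K_1$ ones, Eq.~(\ref{eq:flat}) gives
\begin{equation}
\pi_{N+1}(z)=\pi_N(z^-)\frac{K_{z_N}}{N+2}=\pi_N(z^+)\frac{K_{z_0}}{N+2}.
\label{eq:polya}
\end{equation}

\subsection{A flow on the symbolic sequences}

For any word, let $U$ be the number of pairs $i<j$ with a $0$ at position $i$ and a $1$ at position $j$.
This is the Mann--Whitney statistic~\cite{MW}.
If the word is not constant, let $\omega\in[0,1]$ be $U$ divided by the product of the numbers of zeros and ones.
We split the weight of each non-constant edge into
\begin{equation}
q_+(z)=\pi_{N+1}(z)\,\omega(z),\qquad q_-(z)=\pi_{N+1}(z)\,[1-\omega(z)].
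\end{equation}

Take a non-constant word $s$ of length $N$ with $k$ ones, and put $\omega=\omega(s)$ and $q_0=\pi_N(s)/(N+2)$.
Appending a $1$ raises $U$ by $N-k$, and prepending a $0$ raises it by $k$.
The other two extensions leave $U$ unchanged.
Equation~(\ref{eq:polya}) then gives
\begin{equation}
\begin{aligned}
q_+(s1)&=q_0(1+k\omega), & q_+(s0)&=q_0(N-k)\omega,\\
q_+(1s)&=q_0\,k\omega, & q_+(0s)&=q_0[1+(N-k)\omega].
\end{aligned}
\label{eq:four}
\end{equation}
The first line is the outflow from $s$ and the second is the inflow.
Both add up to $q_0(1+N\omega)$, so $q_+$ is conserved at $s$.
The same formulas hold for $q_-$ after exchanging the two symbols, which replaces $k$ by $N-k$ and $\omega$ by $1-\omega$.

At the constant words,
\begin{equation}
q_+(0^N1)=q_+(01^N)=1/\Gamma,\qquad q_+(10^N)=q_+(1^N0)=0,
\label{eq:ends}
\end{equation}
and these values are exchanged for $q_-$.
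Hence $\Gamma q_+$ is a unit flow from $0^N$ to $1^N$, and $\Gamma q_-$ is a unit flow from $1^N$ to $0^N$.

\subsection{Lifted simulation}

The two flows define a simulation with state $(s,\sigma)$, where $\sigma=\pm$.
Every step is a forward shift, and nothing is rejected.
\begin{enumerate}
\item If $s$ is not constant and $\sigma=+$, the new symbol is $1$ with probability
\[
\frac{1+k\omega}{1+N\omega}.
\]
\item If $s$ is not constant and $\sigma=-$, the new symbol is $0$ with probability
\[
\frac{1+(N-k)(1-\omega)}{1+N(1-\omega)}.
\]
\item If $s$ is constant, the new symbol differs from the others with probability $1/(N+2)$.
\item On reaching $0^N$ set $\sigma=+$, and on reaching $1^N$ set $\sigma=-$. Otherwise $\sigma$ is unchanged.
\end{enumerate}
Both $k$ and $U$ can be updated with $O(1)$ operations per step.

Give $(s,+)$ the mass $q_0(1+N\omega)$ and $(s,-)$ the mass $q_0[1+N(1-\omega)]$.
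Give each of $(0^N,+)$ and $(1^N,-)$ the mass $1/(N+1)$.
The probability current along a non-constant edge $z$ with direction $\sigma$ is then $q_\sigma(z)$.
By Eqs.~(\ref{eq:four}) and (\ref{eq:ends}), these masses are stationary.
Summed over $\sigma$ they equal $\pi_N(s)$, so the histogram is exactly flat.
Every state has positive mass and can reach $0^N$, so the chain is irreducible.

Because $q_+(10^N)=0$, a simulation that leaves $0^N$ cannot come back before it has visited $1^N$.
Round trips thus start at the rate $q_+(0^N1)$, and
\begin{equation}
\boxed{\ \tau_{\rm lifted}=(N+1)(N+2).\ }
\label{eq:lifted}
\end{equation}

This is optimal up to a factor $1+2/N$.
With single shifts, the only neighbors of $1^N$ are $01^{N-1}$ and $1^{N-1}0$.
This remains true if we add the symbolic precision shooting of Ref.~\cite{LLA14}, which moves to an adjacent interval, because $1^N$ labels the leftmost interval.
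For $N\ge2$, each round trip visits this pair of words at least twice, once after leaving $1^N$ and once before returning.
The pair has probability $2/[N(N+1)]$.
Therefore every flat-histogram simulation with these moves satisfies
\begin{equation}
\tau\ge N(N+1).
\end{equation}

\subsection{Metropolis simulation}

We now bound the round-trip time of the Metropolis chain from both sides.
Under $\pi_{N+1}$, the number $K_1$ is uniform on $\{0,\ldots,N+1\}$.
Given $K_1$, the positions of the ones form a uniformly random subset, and we denote this conditional average by $\langle\cdot\rangle_{K_1}$.
Define
\begin{equation}
G(z)=U(z)-\frac{K_0K_1}{2}=\sum_{j=0}^N\Big(j-\frac N2\Big)z_j,
\qquad
\langle G^2\rangle_{K_1}=\frac{K_0K_1(N+2)}{12},
\label{eq:G}
\end{equation}
where the last formula is the variance for sampling without replacement~\cite{MW}.
By Eqs.~(\ref{eq:conductance}) and (\ref{eq:polya}),
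\begin{equation}
w(z)\equiv\frac{\gamma(z)}{\pi_{N+1}(z)}
=\frac{N+2}{2}\min\Big\{\frac{m_{z_0}}{K_{z_0}},\frac{m_{z_N}}{K_{z_N}}\Big\}.
\label{eq:w}
\end{equation}

For the upper bound we use the unit flow
\[
\theta=\frac\Gamma2(q_+-q_-)=\frac{\Gamma\,\pi_{N+1}\,G}{K_0K_1}.
\]
Equation~(\ref{eq:w}) gives $1/w\le\frac{2}{N+2}(K_0/m_0+K_1/m_1)$.
Inserting this and Eq.~(\ref{eq:G}) in Eq.~(\ref{eq:variational}), we find
\begin{equation}
\tau\le\frac{\Gamma^2}{6(N+2)}\sum_{K_1=1}^N\Big(\frac1{m_0K_1}+\frac1{m_1K_0}\Big)
=\frac\Lambda6(N+1)^2(N+2)\sum_{K=1}^N\frac1K .
\label{eq:upper}
\end{equation}

For the lower bound we need a function that changes slowly under shifts.
We weight each symbol by a parabola, as suggested by the mean lifetime of a segment in polymer reptation~\cite{deGennes}:
\begin{equation}
Y(s)=\sum_{i=1}^N\phi_is_i,\qquad \phi_i=\frac{6i(N+1-i)}{\Gamma}.
\end{equation}
Here $0\le\phi_i\le3/2$, $\sum_i\phi_i=N$, and $\phi_0=\phi_{N+1}=0$.
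Since $\phi_j-\phi_{j+1}=12(j-N/2)/\Gamma$,
\begin{equation}
Y(z^+)-Y(z^-)=12\,G(z)/\Gamma .
\label{eq:DY}
\end{equation}
We take $h=H(Y)/H(N)$, with
\begin{equation}
H(y)=\frac{\ln(1+y)}{m_0}+\frac1{m_1}\ln\frac{N+1}{N+1-y},
\qquad H(N)=\Lambda\ln(N+1).
\end{equation}
Let $X(z)=[H(Y(z^+))-H(Y(z^-))]^2$.
We estimate $\langle wX\rangle_K$ for $K=K_1$ with $1\le K\le(N+1)/2$, and we put $\varepsilon=K^{-1/4}+(K/N)^{1/2}$.

Each of $Y(z^\pm)$ is a sum of $K$ numbers drawn without replacement from a population in $[0,3/2]$.
Its mean is $KN/(N+1)$.
Hoeffding's inequality, which holds for sampling without replacement~\cite{Hoeffding}, shows that both lie within $K^{3/4}+1$ of $K$, except on an event $\mathcal B$ of probability at most $4e^{-8\sqrt K/9}$.
Outside $\mathcal B$, we have $H'\le(1+C\varepsilon)/(m_0K)$ between the two values.
On $\mathcal B$ we use $H'\le\Lambda$.
Thus
\begin{equation}
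X\le\Big(\frac{12G}{\Gamma}\Big)^2\Big[\frac{1+C\varepsilon}{m_0^2K^2}+\Lambda^2\,\mathbf 1_{\mathcal B}\Big].
\end{equation}
Equation~(\ref{eq:G}) gives $\langle(12G/\Gamma)^2\rangle_K\le12K/N^2$.
Hoeffding's inequality also gives $\Pr(|G|\ge tN\sqrt K)\le2e^{-2t^2}$, so every fixed moment of $G/(N\sqrt K)$ is bounded.
Applying the Cauchy--Schwarz inequality to the term with $\mathbf 1_{\mathcal B}$, we obtain
\begin{equation}
\langle X\rangle_K\le\frac{12(1+C\varepsilon)}{m_0^2KN^2},
\qquad
\langle X^4\rangle_K^{1/4}\le\frac{C}{KN^2}.
\end{equation}

If $z_0=0$ or $z_N=0$, Eq.~(\ref{eq:w}) gives $w\le\frac12m_0(1+CK/N)$.
The remaining event $z_0=z_N=1$ has probability at most $(K/N)^2$, and on it $w\le CN/K$.
By H\"older's inequality it contributes at most $C(N/K)(K/N)^{3/2}/(KN^2)$.
Altogether,
\begin{equation}
\langle wX\rangle_K\le\frac{6(1+C\varepsilon)}{m_0KN^2}.
\end{equation}
Exchanging the symbols gives the same bound for $K=K_0\le(N+1)/2$, with $m_1$ in place of $m_0$.
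Constant edges contribute nothing.
Each value of $K$ has probability $1/(N+2)$, and $\sum_K\varepsilon/K\le C$.
Hence
\begin{equation}
\frac1\tau\le\frac{1}{H(N)^2}\sum_z\gamma(z)X(z)\le\frac{6(\ln N+C)}{\Lambda N^3\ln^2N}.
\label{eq:lower}
\end{equation}
Equations~(\ref{eq:upper}) and (\ref{eq:lower}) together give
\begin{equation}
\boxed{\ \tau_{\rm Metropolis}=\frac{a^2}{6(a-1)}\,N^3\ln N+O(N^3).\ }
\label{eq:metropolis}
\end{equation}

The argument of Ref.~\cite{LLA14} misses the logarithm because it lets $k$ change by about $\sqrt N$ whenever the word is renewed.
Near the ends of the range the change is much smaller.

No other reversible rule removes the logarithm.
Any flat-histogram chain with single shifts and detailed balance has $\gamma(z)\le\min\{\pi_N(z^-),\pi_N(z^+)\}$.
This is Eq.~(\ref{eq:conductance}) with $m_0=m_1=2$.
The derivation of Eq.~(\ref{eq:lower}) did not use $m_0+m_1=1$, so all such chains have $\tau\ge\frac16N^3\ln N-O(N^3)$.

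\section{Explanation of the optimal scaling}\label{sec:optimal}

We return to a general map and to the ensemble of Sec.~\ref{sec:ensemble}.
Fix $P'(\beta_-)<\lambda_-<\lambda_+<P'(\beta_+)$, and let
\[
A=\{E\le N\lambda_-\},\qquad B=\{E\ge N\lambda_+\}.
\]
By enlarging $I$, we can choose $\lambda_\pm$ anywhere strictly between the extreme Lyapunov exponents of the map.

\subsection{Limits on local simulations}\label{sec:limits}

Let $\delta=(\lambda_+-\lambda_-)/8$.
Choose a function $g$ of the first $d$ symbols, with $d$ fixed, such that $|g-\psi|\le\delta$.
Write $g_i(s)=g(s_i\ldots s_{i+d-1})$.
In this section, $\phi_i\ge0$ is a triangular profile supported on $N/3\le i\le2N/3$, with $\sum_i\phi_i=N$ and $|\phi_{i+1}-\phi_i|\le C/N$.
We set $Y(s)=\sum_i\phi_ig_i(s)$.

A step that obeys Eq.~(\ref{eq:local}) changes $Y$ by
\begin{equation}
D_r(s)=\sum_i(\phi_{i-r}-\phi_i)\,g_i(s).
\end{equation}
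This depends on the old word and on $r$, but not on the new symbols.
Its coefficients are $O(1/N)$ and add up to zero.
So $D_r$ has mean zero under each invariant measure $\mu_j$, and by (G2) its variance is $O(1/N)$.
Since $\pi\le CM$,
\begin{equation}
\Big\langle\max_{|r|\le R}D_r^2\Big\rangle_\pi\le\sum_{|r|\le R}\langle D_r^2\rangle_\pi\le\frac CN .
\label{eq:slow}
\end{equation}
This bound holds however the simulation chooses $r$.

The slow variable $Y$ follows $E$.
With $\bar g=\int g\,d\mu_j$, summation by parts gives
\begin{equation}
Y-N\bar g=\sum_i(\phi_i-\phi_{i+1})\sum_{l=1}^{i}(g_l-\bar g).
\end{equation}
Only indices $i\ge N/3-1$ contribute, and $\sum_i|\phi_i-\phi_{i+1}|\le C$.
By (G2), outside a set of $\mu_j$-probability $O(e^{-cN})$ we have both $|Y/N-\bar g|\le\delta$ and $|E/N-P'(\beta_j)|\le\delta$.
Therefore $|Y-E|\le3\delta N$ outside a set of $\pi$-probability $O(e^{-cN})$.

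Let $\chi$ equal $0$ below $\lambda_-+3\delta$, equal $1$ above $\lambda_+-3\delta$, and be linear in between.
Define $h=0$ on $A$, $h=1$ on $B$, and $h=\chi(Y/N)$ elsewhere.
Then $h=\chi(Y/N)$ except on an exponentially small set.
That set, and the steps on which Eq.~(\ref{eq:local}) fails, contribute $O(N^{-3})$ to $\langle(\Delta h)^2\rangle$.
With Eq.~(\ref{eq:slow}), we obtain $\langle(\Delta h)^2\rangle\le CN^{-3}$, and hence $\langle|\Delta h|\rangle\le CN^{-3/2}$.
Equations~(\ref{eq:L1}) and (\ref{eq:variational}) now give
\begin{equation}
\boxed{\ \tau\ge cN^{3/2}\ \text{ for every local simulation},\qquad
\tau\ge cN^3\ \text{ with detailed balance.}\ }
\label{eq:limits}
\end{equation}

We used only $\pi\le CM$.
The bounds therefore also hold if the flat histogram is cut off at $E_\pm$.
They limit decorrelation as well, because $\langle|h(s(t))-h(s(0))|\rangle\le CtN^{-3/2}$ while $\pi(A),\pi(B)\ge c$.

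\subsection{A simulation with round-trip time $N^{3/2}$}\label{sec:conveyor}

The measures $\mu_j$ form a ladder, as in simulated tempering~\cite{MP}.
We route a fixed fraction of the probability along directed paths through this ladder, following the idea of Chen, Lov\'asz, and Pak of building a lifted chain from a flow~\cite{CLP}.
The difficulty here is that the word must have the correct distribution after every single shift.
We achieve this by prescribing the joint law of two consecutive words of length $N$.

We first need probability distributions $\nu_0,\ldots,\nu_J$ on words of length $N$, with $\nu_0$ supported in $A$ and $\nu_J$ in $B$.
They must satisfy, for a constant $\kappa>0$ and all $1\le j\le J$,
\begin{equation}
\kappa\,\nu_i(u)\,\nu_{i'}(v)\le\tfrac14\,\mu_j(uv)
\qquad\text{for } i,i'\in\{j-1,j\}.
\label{eq:overlap}
\end{equation}
To construct them, fix symbols $\alpha,\alpha'$ such that $\alpha'\alpha$ is admissible.
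Let $\mathcal T_j$ be the set of words that begin with $\alpha$, end with $\alpha'$, and satisfy $|E-NP'(\beta_j)|\le L\sqrt N$.
By (G2), the first two conditions have $\mu_j$-probability at least $c$, and $E$ has variance $O(N)$.
Chebyshev's inequality gives $\mu_j(\mathcal T_j)\ge c$ for a large constant $L$.

Set $\nu_j=\mu_j(\,\cdot\,|\mathcal T_j)$ and $\nu_0=\nu_1$.
For large $N$ the supports are as required.
On $\mathcal T_{j-1}$, (G1) and a Taylor expansion of $P$ give
\[
\ln\frac{\mu_{j-1}}{\mu_j}=(\beta_{j-1}-\beta_j)\,[E-NP'(\beta_{j-1})]+O(1)=O(1).
\]
So both $\nu_{j-1}$ and $\nu_j$ are at most $C\mu_j$.
Any two words from the sets $\mathcal T_j$ can be concatenated, and Eq.~(\ref{eq:overlap}) follows from (G1).

We now split $\mu_j(uv)$ into an ascending, a descending, and a resting part:
\begin{equation}
\begin{aligned}
Q_j^+(u,v)&=\kappa\,\nu_{j-1}(u)\,\nu_j(v),\\
Q_j^-(u,v)&=\kappa\,\nu_j(u)\,\nu_{j-1}(v),\\
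Q_j^0(u,v)&=\mu_j(uv)-Q_j^+(u,v)-Q_j^-(u,v)\ \ge\ \tfrac12\mu_j(uv).
\end{aligned}
\end{equation}
Write $Q_j^\sigma(u)=\sum_vQ_j^\sigma(u,v)$.
The state of the simulation is a word $u$ and a label $(j,\sigma)$, with $\sigma\in\{+,-,0\}$.
One \emph{sweep} consists of the following steps.
\begin{enumerate}
\item With probability $1/J$, redraw $\sigma$ with probabilities $Q_j^\sigma(u)/\mu_j(u)$. This rate is the one used in the lifted walk of Ref.~\cite{DHN}.
\item Draw $v$ with probability $Q_j^\sigma(u,v)/Q_j^\sigma(u)$. Feed its symbols in by $N$ forward shifts, so that $v$ replaces $u$.
\item Keep the label if $\sigma=0$. Otherwise advance it by one place on the cycle
\[
(1,+)\to\cdots\to(J,+)\to(J,-)\to\cdots\to(1,-)\to(1,+).
\]
\end{enumerate}

The distribution $\Pi(u,j,\sigma)=Q_j^\sigma(u)/J$ is stationary.
Step 1 preserves it because it is a heat-bath update.
For steps 2 and 3 there are three cases.
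\begin{itemize}
\item From $(j,+)$, the new word has weight $\kappa\nu_j(v)$. This equals $Q^+_{j+1}(v)$ for $j<J$, and $Q_J^-(v)$ for $j=J$.
\item From $(j,-)$, it has weight $\kappa\nu_{j-1}(v)$. This equals $Q^-_{j-1}(v)$ for $j>1$, and $Q_1^+(v)$ for $j=1$.
\item From $(j,0)$, invariance of $\mu_j$ gives the weight $\mu_j(v)-\kappa\nu_j(v)-\kappa\nu_{j-1}(v)=Q_j^0(v)$.
\end{itemize}
In equilibrium, the pair $(u,v)$ has law $J^{-1}\sum_{j,\sigma}Q_j^\sigma(u,v)=M(uv)$.
Since $M$ is invariant, \emph{every intermediate word of the sweep has law $M$}.
Adding $v$ and a uniformly distributed position within the sweep to the state, we get a stationary Markov chain that makes one forward shift per step.

A sweep starts with the label $(1,+)$ with probability $\kappa/J$, and the word is then in $A$.
With probability $(1-1/J)^{2J}\ge1/16$, no redraw occurs in the next $2J$ sweeps.
In that case the word is in $B$ after $J$ sweeps and back in $A$ after $2J$.
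Two such episodes cannot overlap, because $(1,+)$ occurs only once on the cycle.
Hence $\tau\le16JN/\kappa$.

To sample $\pi$ exactly, let $\kappa'=\min_s\pi(s)/M(s)$, which is at least $c$ by Eq.~(\ref{eq:mixture}).
At each step, make the next shift with probability $\kappa'M(s)/\pi(s)$, and otherwise wait.
Waiting divides each stationary weight by this probability, so the word now has law $\pi$.
The sequence of shifts is unchanged, and shifts occur at the rate $\kappa'$.
Therefore
\begin{equation}
\boxed{\ \tau\le\frac{16JN}{\kappa\kappa'}=O(N^{3/2}),\ }
\label{eq:attained}
\end{equation}
which matches the first bound in Eq.~(\ref{eq:limits}).

The same construction matches the second bound.
Concatenate independent words with laws $\nu_0,\ldots,\nu_J$, and slide a window of length $N$ from the first word to the last.
The mean number $\theta(z)$ of crossings of the edge $z$ is a unit flow from $A$ to $B$.
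By Eq.~(\ref{eq:overlap}) and invariance, $\theta(z)\le JN\,M(z)/(4\kappa)$.
Since $M(z)\le M(z^\pm)$, Eqs.~(\ref{eq:mixture}) and (\ref{eq:conductance}) give $\gamma(z)\ge cM(z)$.
Thomson's principle yields $\tau\le C(JN)^2$, and so
\begin{equation}
\boxed{\ \tau_{\rm Metropolis}\asymp N^3 .\ }
\end{equation}

\subsection{Relaxation}

Frequent round trips do not by themselves imply fast relaxation.
We show that the sweep chain, without waiting, also forgets its initial state in $O(N^{3/2})$ shifts.
Let $\eta$ be $\Pi$ conditioned on $\sigma\ne0$.
Under $\eta$, the label is uniform on the cycle.
We compare $\eta$ with the law after $3J+2$ sweeps, starting from any state of positive mass.

With probability at least $1/(2e)$, the first $J$ sweeps contain exactly one redraw and it gives $\sigma=0$.
Let $j$ be the level reached.
For each $t=2,\ldots,2J+1$, consider the event that among the next $2J+2$ sweeps the only redraw occurs in sweep $t+1$.
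These events are disjoint, and each has probability at least $c/J$.

A resting sweep takes $u$ to $v$ with probability at least $\frac12\mu_j(uv)/\mu_j(u)$.
By (G1) and (G2), $v$ ends with $\alpha'$ with probability at least $c$.
By (G1), a second resting sweep then produces any given word $u'$ that begins with $\alpha$ with probability at least $c\mu_j(u')$.
We apply this to the last two sweeps before the redraw.
The redraw then gives $\sigma=+$ with probability at least
\[
\sum_{u'}c\mu_j(u')\,\frac{\kappa\nu_{j-1}(u')}{\mu_j(u')}=c\kappa .
\]

The remaining $2J+2-t$ sweeps follow the cycle.
As $t$ varies, they end once on each of its $2J$ labels.
In each case the final word has the law that $\eta$ assigns to that label.
The law after $3J+2$ sweeps is therefore at least $c\eta$, for every initial state.
By Doeblin's theorem, the total variation distance to $\Pi$ after $n$ sweeps is at most
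\begin{equation}
(1-c)^{\lfloor n/(3J+2)\rfloor}.
\end{equation}
All observables thus relax within $O(JN)=O(N^{3/2})$ shifts.
Averages in $\pi$ follow by reweighting with the bounded factor $\pi/M$.

\subsection{Full range of the tent map}

The bound $\tau\ge N(N+1)$ of Sec.~\ref{sec:tent} comes from the small weight that a flat histogram gives to the extreme words.
As in spin systems~\cite{THT}, we can try other weights.
Let again $A=\{0^N\}$ and $B=\{1^N\}$, and let $\pi$ be any ensemble that depends only on $k$.

In Sec.~\ref{sec:limits}, take $g_i=s_i$ and $h=Y/N$.
The symbols are exchangeable and the coefficients of $D_r$ add up to zero, so
\[
\langle D_r^2\rangle=\langle s_1^2-s_1s_2\rangle\sum_i(\phi_{i-r}-\phi_i)^2\le C/N .
\]
Both bounds in Eq.~(\ref{eq:limits}) therefore hold for every choice of weights.

To attain them, let $\mu_j$ be the product measure in which each symbol is $1$ with probability $\sin^2\vartheta_j$.
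The angles $\vartheta_1,\ldots,\vartheta_J$ are equally spaced from zero to a right angle, and we sample $\pi=M$.
Put $\nu_0=\mu_1$ and $\nu_J=\mu_J$, which are concentrated on $0^N$ and $1^N$.
For $1\le j<J$, put $\nu_j=\min\{\mu_j,\mu_{j+1}\}/Z_j$, where $Z_j$ normalizes.
By the Cauchy--Schwarz inequality,
\begin{equation}
Z_j\ge\frac12\Big[\sum_s\sqrt{\mu_j(s)\mu_{j+1}(s)}\Big]^2
=\frac12\cos^{2N}(\vartheta_{j+1}-\vartheta_j)\ge c .
\end{equation}
Since $\mu_j(uv)=\mu_j(u)\mu_j(v)$, Eq.~(\ref{eq:overlap}) holds.
Section~\ref{sec:conveyor} then gives round trips between the two extreme exponents in $O(N^{3/2})$ steps with sweeps, and in $O(N^3)$ steps with the Metropolis chain.
This completes Table~\ref{tab}.

\section{Conclusions}\label{sec:conclusions}

We have found the optimal round-trip times of local Monte Carlo simulations in expanding Markov maps.
For the flat-histogram problem of Ref.~\cite{LLA14}, the Metropolis chain needs of order $N^3\ln N$ steps, and a rejection-free chain with the same shifts needs exactly $(N+1)(N+2)$.
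On an interior range of exponents, or on the full range of the tent map with better weights, the optimum is $N^{3/2}$.

The exponents have a common origin.
Locality limits the change of the slow variable $Y$ to about $N^{-1/2}$ per step, while a round trip must change it by an amount of order $N$.
Covering this distance takes $N^{3/2}$ steps with directed motion and $N^3$ steps with diffusion.
The critical slowing down reported in Ref.~\cite{LLA14} thus requires detailed balance as well as local moves.
The square-root relation between the two times is the one familiar from lifted chains~\cite{DHN,CLP}.

Our results count moves on symbolic sequences, and they do not restrict methods that rewrite the middle of a trajectory.
The simulation of Sec.~\ref{sec:tent} is fully explicit.
That of Sec.~\ref{sec:conveyor} requires sampling and evaluating the measures $\mu_j$ and $\nu_j$.
For piecewise linear maps the $\mu_j$ are explicit Markov measures, but for nonlinear maps this is more information than the flat-histogram weights provide.
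We have not shown that $N^{3/2}$ can be reached from those weights alone, and we have not treated non-hyperbolic systems.

\begin{thebibliography}{99}

\bibitem{Tailleur} J. Tailleur and J. Kurchan, Nat. Phys. \textbf{3}, 203 (2007).

\bibitem{Geiger} P. Geiger and C. Dellago, Chem. Phys. \textbf{375}, 309 (2010).

\bibitem{LLA14} J. C. Leit\~ao, J. M. Viana Parente Lopes, and E. G. Altmann, \emph{Efficiency of Monte Carlo sampling in chaotic systems}, arXiv:1407.5343.

\bibitem{LLA17} J. C. Leit\~ao, J. M. Viana Parente Lopes, and E. G. Altmann, \emph{Importance sampling of rare events in chaotic systems}, arXiv:1701.06265.

\bibitem{Grunwald} M. Gr\"unwald, C. Dellago, and P. L. Geissler, \emph{Precision shooting: Sampling long transition pathways}, arXiv:0807.2348.

\bibitem{Later} D. Tapias, D. P. Sanders, and E. G. Altmann, arXiv:1804.06698; J. C. Leit\~ao, J. M. Viana Parente Lopes, and E. G. Altmann, arXiv:1904.07097.

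\bibitem{Direct} N. R. Smith, arXiv:2204.04652; R. Guti\'errez, A. Canella-Ortiz, and C. P\'erez-Espigares, arXiv:2304.13754; L. Defaveri and N. R. Smith, arXiv:2610.21288.

\bibitem{DHN} P. Diaconis, S. Holmes, and R. M. Neal, Ann. Appl. Probab. \textbf{10}, 726 (2000).

\bibitem{CLP} F. Chen, L. Lov\'asz, and I. Pak, in \emph{Proceedings of the 31st ACM Symposium on Theory of Computing} (1999), p. 275.

\bibitem{TCV} K. S. Turitsyn, M. Chertkov, and M. Vucelja, Physica D \textbf{240}, 410 (2011).

\bibitem{Bounce} C. Pierleoni and D. M. Ceperley, arXiv:physics/0501013.

\bibitem{Tempering} Y. Sakai and K. Hukushima, arXiv:1601.04286; Y. Nishikawa and K. Hukushima, arXiv:2610.08598.

\bibitem{VogelLi} T. Vogel and Y. W. Li, \emph{Accelerating multicanonical sampling with irreversibility}, arXiv:2601.18980.

\bibitem{Gibbs} R. Bowen, Lecture Notes in Math. \textbf{470} (Springer, 1975); W. Parry and M. Pollicott, Ast\'erisque \textbf{187--188} (1990); Z. Coelho and W. Parry, Israel J. Math. \textbf{69}, 235 (1990); H. Hennion and L. Herv\'e, Lecture Notes in Math. \textbf{1766} (Springer, 2001).

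\bibitem{Berg} B. A. Berg and T. Neuhaus, Phys. Rev. Lett. \textbf{68}, 9 (1992).

\bibitem{Networks} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks} (Cambridge University Press, 2016), Chap. 2; A. Bovier and F. den Hollander, \emph{Metastability} (Springer, 2015), Chap. 7.

\bibitem{MW} H. B. Mann and D. R. Whitney, Ann. Math. Stat. \textbf{18}, 50 (1947).

\bibitem{deGennes} P. G. de Gennes, J. Chem. Phys. \textbf{55}, 572 (1971).

\bibitem{Hoeffding} W. Hoeffding, J. Am. Stat. Assoc. \textbf{58}, 13 (1963). A sum of $K$ draws, with or without replacement, from a population in an interval of length $b$ deviates from its mean by at least $t$ with probability at most $2\exp[-2t^2/(Kb^2)]$.

\bibitem{MP} E. Marinari and G. Parisi, Europhys. Lett. \textbf{19}, 451 (1992).

\bibitem{THT} S. Trebst, D. A. Huse, and M. Troyer, Phys. Rev. E \textbf{70}, 046701 (2004).

\end{thebibliography}

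\end{document}
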